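\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cthree}{\overrightarrow{C_3}}
\newcommand{\cfour}{\overrightarrow{C_4}}
\newcommand{\rook}{R_{3\times 3}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\title{Finite Vertex-colored Ultrahomogeneous\\ Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite ultrahomogeneous structures with one arbitrary binary relation and any number of unary relations, that is, the finite vertex-colored ultrahomogeneous digraphs. This was previously known when the relation is symmetric and when it is asymmetric. Our main theorem allows any number of binary relations, provided that each color class is an iterated wreath product of ultrahomogeneous digraphs and primitive ultrahomogeneous structures. The ultrahomogeneous structures of this kind have a unique normal form built with four operations, and they can be recognized by inspecting three color classes at a time. We also obtain the countable stable ultrahomogeneous digraphs with finitely many vertex colors. The main tool is an inequality for the number of conjugates of an ultrahomogeneous coloring.
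\end{abstract}

\section{Introduction}

In an \emph{ultrahomogeneous} structure, each isomorphism between finite induced substructures is the restriction of an automorphism. The condition is strong enough that one can hope for complete lists. The finite ultrahomogeneous graphs were determined by Gardiner~\cite{Gardiner} and by Gol'fand and Klin~\cite{GK}, and the finite ultrahomogeneous digraphs by Lachlan~\cite{Lachlan82}. With arbitrarily many binary relations, the finite structures whose automorphism group is primitive are known from the proof of Cherlin's conjecture~\cite{Cherlin16,Wiscons,GLS}. For a fixed finite language, Lachlan's general theory shows that the finite examples fall into finitely many families~\cite{CL,LachlanICM}, but it does not list them.

Vertex colors raise a further question, namely how the color classes can be connected to each other. Lockett and Truss~\cite{LT} studied this for classes that are independent sets. Heinrich, Schneider, and Schweitzer~\cite{HSS} classified the finite vertex-colored ultrahomogeneous undirected graphs. Heinrich, Kaja, and Schweitzer~\cite{HKS} did the same for oriented graphs, and theirs is the work closest to ours. Neither classification covers digraphs that have both one-way and two-way edges, and each restricts the number of ways in which vertices of two given colors can be joined. In group-theoretic language the question concerns intransitive binary actions. These have been studied for alternating and sporadic groups~\cite{GG,dVG}.

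\paragraph*{Results.}
We classify all finite vertex-colored ultrahomogeneous digraphs (Theorem~\ref{thm:digraphs}). Since loops can be recorded by vertex colors, this covers all finite structures with one binary relation and arbitrarily many unary relations.

The list is derived from a theorem about edge-colored digraphs. Call a monochromatic ultrahomogeneous structure \emph{basic} if it is primitive or is one of the four digraphs $\cfour,H_0,H_1,H_2$ in Lachlan's classification. Call a structure \emph{layered} if each color class is an iterated wreath product of basic structures. No restriction is placed on the edge colors between different classes. Theorem~\ref{thm:main} says that, up to renaming colors, the finite layered ultrahomogeneous structures are exactly those obtained from single vertices by
\begin{enumerate}
\item color disjoint unions,
\item wreath products with a basic structure,
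\item \emph{sums}, which synchronize the halves of several structures, and
\item \emph{crossings}, which join two doubled structures according to the $2\times2$ Hadamard matrix.
\end{enumerate}
The theorem gives a unique normal form. It also shows that a layered structure is ultrahomogeneous as soon as each union of at most three color classes is. Finally, we extend the list of digraphs to countable stable digraphs (Corollary~\ref{cor:stable}). The unstable countable case remains open.

\paragraph*{Techniques.}
A vertex $b$ of a class $B$ colors each other class $R$ by the way it is joined to it. The idea of studying these colorings and counting their conjugates comes from~\cite{HKS}, where it is applied to one oriented graph $R$ at a time. We prove a single inequality for all layered $R$: the number of conjugates is at least the number of vertices of $R$ that they distinguish (Theorem~\ref{thm:count}). Applying it to both $R$ and $B$ forces equality, and the equality cases describe the possible connections (Theorem~\ref{thm:two}). We then remove the outermost wreath factors and use induction. Sums generalize the blow-ups to $\cfour$ in~\cite{HKS}, and the smallest crossing is the extended Hadamard graph of~\cite{HSS}. Our proofs do not use the classifications in these two papers.

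\section{Preliminaries}

All structures are finite, except in Corollary~\ref{cor:stable}. Digraphs are loopless, and an \emph{arc} is an edge whose reverse is absent. We write $E_n$ for the edgeless graph, $\overrightarrow{C_n}$ for the directed cycle, $C_5$ for the pentagon, and $\rook$ for the $3\times3$ rook's graph.

\paragraph*{Complete colored digraphs.}
As in~\cite{HKS}, a \emph{complete colored digraph (CCD)} $G$ consists of a non-empty set $V(G)$, a vertex coloring $\chi$, and a coloring $\zeta$ of the ordered pairs of distinct vertices. A vertex-colored digraph is a CCD in which $\zeta$ takes values in $\{0,1\}$. A \emph{class} always means a vertex color class. The \emph{type} of a pair is
\[
\tp(u,v)\coloneqq(\chi(u),\chi(v),\zeta(u,v),\zeta(v,u))\ \text{ for }u\ne v,\qquad \tp(u,u)\coloneqq\chi(u).
\]
The partial isomorphisms of $G$ are the partial maps that preserve types.

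Two CCDs are \emph{equivalent}, written $G\equiv G'$, if there is a bijection between their vertex sets under which two pairs have equal types in $G$ exactly when they have equal types in $G'$. Thus equivalence amounts to renaming types. It preserves partial isomorphisms, and hence ultrahomogeneity. We do not distinguish between equivalent CCDs.

Two disjoint monochromatic sets $X,Y$ are \emph{linked} if $\tp$ is not constant on $X\times Y$. The \emph{components} of $G$ are the unions of classes given by the components of the graph of linked classes. If there is only one, then $G$ is \emph{connected}.

\paragraph*{Groups.}
We write $\Gamma_X$ and $\Gamma_{(X)}$ for the setwise and the pointwise stabilizer of $X$ in $\Gamma$. A \emph{block system} of a monochromatic ultrahomogeneous CCD is a partition that is invariant under its automorphism group. The two trivial partitions are included. A block system with two blocks is a \emph{bisection}. Its blocks are the \emph{halves}, and its \emph{kernel} is the subgroup that preserves both halves.

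\paragraph*{Wreath products.}
Let $P$ be a monochromatic CCD and $K$ any CCD, with edge colors renamed so as to be disjoint. The \emph{wreath product} $P\cdot K$ has vertex set $V(P)\times V(K)$. Each set $\{x\}\times V(K)$ carries a copy of $K$, and the pair $((x,u),(y,v))$ with $x\neq y$ has color $\zeta_P(x,y)$. We have $\Aut(P\cdot K)=\Aut(K)\wr\Aut(P)$. A partial isomorphism of $P\cdot K$ consists of a partial isomorphism of $P$ and partial isomorphisms between copies of $K$, and these can be extended independently. Hence $P\cdot K$ is ultrahomogeneous if $P$ and $K$ are.

\paragraph*{Monochromatic graphs.}
We use two classification theorems. A second proof of the first one is given in~\cite{GMPR}.

\begin{theorem}[\cite{Lachlan82}]\label{thm:lachlan}
Every ultrahomogeneous digraph with at least two vertices is equivalent to an iterated wreath product of digraphs among $E_n$ $(n\geq 2)$, $\cthree$, $C_5$, $\rook$, $\cfour$, and three further digraphs $H_0,H_1,H_2$ of orders $8,8,12$.
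\end{theorem}

\begin{theorem}[\cite{GLS}, completing \cite{Cherlin16,Wiscons}]\label{thm:gls}
If the automorphism group of an ultrahomogeneous CCD is primitive, then it is one of the following:
\begin{enumerate}
\item $\Sym(n)$ in its natural action;
\item a cyclic or dihedral group acting on a prime number of points;
\item $V\rtimes O$ acting on $V=\F_{q^2}$, where $O$ is the orthogonal group of the quadratic form $N(x)=x^{q+1}$ over $\F_q$.
\end{enumerate}
\end{theorem}

The groups of $E_n,\cthree,C_5,\rook$ are visibly on this list. So our results on digraphs do not depend on Theorem~\ref{thm:gls} or on the classification of finite simple groups.

We need coordinates for the three exceptional digraphs.
\begin{itemize}
\item $H_0$ consists of the non-zero vectors of $\F_3^2$, with an arc $(u,v)$ if $\det(u,v)=1$. Its group is $\mathrm{SL}(2,3)$. Its only non-trivial blocks are the pairs $\{v,-v\}$.
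\item $H_1$ has vertex set $\Z_8$, an arc $(u,v)$ if $v-u\in\{1,3\}$, and a two-way edge if $v-u=4$. Its group consists of the maps $x\mapsto ax+b$ with $a\in\{1,3\}$. Its blocks are the cosets of the subgroups of $\Z_8$.
\item $H_2$ consists of the twelve vectors $(\pm1,\pm i,0)$, $(0,\pm1,\pm i)$, $(\pm i,0,\pm1)$ in $\mathbb{C}^3$. The Hermitian product of distinct vertices is $0$, $-2$, or $\pm i$. We put an arc for the value $i$ and a two-way edge for $-2$. The group has order $48$. It is generated by the group $T\cong\Z_2^3$ of sign changes, the cyclic shift of the coordinates, and $\tau\colon z\mapsto i(-z_2,z_1,z_3)$. It induces $\Sym(3)$ on the coordinates, with kernel $T$. The stabilizer $\langle\tau\rangle$ of $(1,i,0)$ has orbits of lengths $1,1,2,4,4$. The non-trivial blocks are the pairs $\{v,-v\}$ and the three \emph{planes}, each consisting of the four vertices with a given zero coordinate.
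\end{itemize}
In each case the stated group is transitive on the pairs of each type, and a vertex is determined by its types to the two ends of an arc. A set without arcs lies in a block equivalent to $E_2$ or $E_2\cdot E_2$, on which the stabilizer of the block induces the full automorphism group. Therefore the three digraphs are ultrahomogeneous and have the stated groups. In each of them, and in $\cfour$, a non-identity automorphism fixes fewer than half of the vertices. In particular, they are not wreath products of smaller digraphs, so they are the exceptional digraphs of Theorem~\ref{thm:lachlan}.

\begin{definition}
A monochromatic ultrahomogeneous CCD with at least two vertices is \emph{basic} if its automorphism group is primitive or if it is one of $\cfour,H_0,H_1,H_2$. A CCD is \emph{layered} if each class is a single vertex or induces an iterated wreath product of basic CCDs.
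\end{definition}

A monochromatic layered CCD $R$ with at least two vertices has the form $P\cdot R'$, with $P$ basic and $R'$ layered. We call $P$ its \emph{top} and the sets $\{x\}\times V(R')$ its \emph{fibers}.

\begin{lemma}\label{lem:chain}
Let $R=P\cdot R'$ be as above.
\begin{enumerate}
\item The block systems of $R$ form a chain.
\item On a block system strictly finer than the fibers, $\Aut(R)$ induces a group $L\wr\Aut(P)$ with $L\neq1$. This permutation group is not the group of a basic CCD.
\item The top and the fibers are determined by $R$. There is a bisection of $R$ exactly if $P\in\{E_2,\cfour,H_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Aut(R)$ can act transitively on one fiber while fixing all other vertices. So a block that meets two fibers is a union of fibers. Every block system therefore comes from one of $P$, or is obtained by copying one of $R'$ into each fiber. The block systems of a basic CCD form a chain, and Part~1 follows by induction. The group $L\wr\Aut(P)$ is imprimitive and has a non-identity element that fixes at least half of the points. This gives Part~2. Part~3 follows from Parts~1 and~2 and the lists of blocks above.
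\end{proof}

\section{A counting theorem}

Let $R$ be a monochromatic ultrahomogeneous CCD. A coloring $c$ of its vertices is \emph{ultrahomogeneous} if the colored structure $(R,c)$ is. In that case the color classes of $c$ are the orbits of $\Aut(R,c)$.

\begin{definition}
The \emph{conjugates} of $c$ are the colorings $c\circ g$ with $g\in\Aut(R)$. Their number is the \emph{index} $\ind(c)=|\Aut(R):\Aut(R,c)|$. Two vertices are \emph{twins} if no conjugate of $c$ distinguishes them. The \emph{degree} $\deg(c)$ is the number of twin classes.
\end{definition}

The twin classes form the coarsest block system on whose blocks $c$ is constant. We first compare index and degree for basic CCDs.

\begin{lemma}\label{lem:basic}
If $c$ is a non-constant ultrahomogeneous coloring of a basic CCD $P$, then $\ind(c)\geq\deg(c)$. If equality holds, then $\deg(c)\in\{2,|P|\}$ and $\Aut(P,c)$ is the stabilizer of a twin class.
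\end{lemma}

\begin{proof}
Put $\Gamma\coloneqq\Aut(P)$ and $\Delta\coloneqq\Aut(P,c)$. The group $\Delta$ is intransitive. If $\deg(c)=2$, then the color classes form a bisection with kernel $\Delta$, and we are done. So let $\deg(c)>2$. It suffices to show that $\Delta$ is a vertex stabilizer of $\Gamma$ or that $\ind(c)>\deg(c)$. The latter holds whenever $|\Delta|<|\Gamma_x|$. We use the following consequence of ultrahomogeneity:
\begin{equation}\label{eq:rule}
c(u)=c(v)\text{ and }\tp(x,u)=\tp(x,v)\quad\Longrightarrow\quad v\in\Delta_x u.
\end{equation}

\medskip\noindent(\textit{Symmetric, cyclic, and dihedral groups}):
For $\Sym(n)$ the index is a multinomial coefficient. It exceeds $n$ unless the color classes have sizes $1$ and $n-1$. In a cyclic or dihedral group of prime degree, an intransitive subgroup is trivial or a vertex stabilizer. For $\cfour$, the assumption $\deg(c)>2$ forces $\Delta=1=\Gamma_x$.

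\medskip\noindent(\textit{The groups $V\rtimes O$}):
The group $O$ has order $2(q+1)$. The \emph{rotations} $z\mapsto az$ with $N(a)=1$ form a cyclic subgroup of index two, which is transitive on the vectors of any given norm. Let $W\leq V$ be the group of translations in $\Delta$.

If $W=0$, then $\Delta$ embeds into $O$. If moreover $|\Delta|=|O|$, then $\Delta$ has a normal subgroup generated by a map $z\mapsto az+t$ with $a\neq1$. This map has a unique fixed point, so $\Delta$ is the stabilizer of that point.

Now let $0\neq w\in W$, and let $\beta$ be the polar form of $N$. For $x\in V$ consider the reflection
\[
r_x\colon y\mapsto y-\frac{\beta(y-x,w)}{N(w)}\,w,
\]
which lies in $\Gamma$. The solutions $u$ of $\beta(u,w)=N(w)$ form an affine line that misses $0$, so there is a solution $u\notin\F_qw$. The map $r_x$ sends $x,\,x+w,\,x+u$ to $x,\,x-w,\,x+u-w$, and so it preserves the colors of these three points. Some element of $\Delta$ therefore agrees with $r_x$ on this affine basis, whence $r_x\in\Delta$. The product $r_xr_0$ is the translation by $\beta(x,w)w/N(w)$. Varying $x$ gives $\F_qw\subseteq W$. Thus $W$ is an $\F_q$-subspace, and it is a line because $\Delta$ is intransitive. The linear parts of the elements of $\Delta$ preserve $W$.

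Suppose that $c(x)=c(x+u)$ for some $x\in V$ and $u\notin W$. If $q$ is odd, then $N$ takes $(q+1)/2$ values on each of the lines $W$ and $u+W$. If $q$ is even, then $N(W)=\F_q$. In both cases there are $w'\in W$ and $u'\in u+W$ of equal norm. By~\eqref{eq:rule}, an element of $\Delta_x$ maps $x+w'$ to $x+u'$. Its linear part does not preserve $W$, a contradiction.

Hence the color classes are the cosets of $W$. The linear part $g$ of an element of $\Delta_x$ then satisfies $(g-1)V\subseteq W$, so it is not a non-trivial rotation. Thus $|\Delta_x|\leq2$ and $|\Delta|\leq2q<|O|$.

\medskip\noindent(\textit{The digraph $H_0$}):
If $|\Delta|$ is odd, then $\Delta$ is trivial or a vertex stabilizer. Otherwise $-1\in\Delta$, so $\deg(c)\leq4$. The only intransitive subgroups of order greater than $4$ are cyclic of order $6$ and have a regular orbit. They are excluded by~\eqref{eq:rule}, since pairs of distinct vertices have only three types. So $\ind(c)\geq6$.

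\medskip\noindent(\textit{The digraph $H_1$}):
Suppose that $\Delta$ contains $x\mapsto x+4$. Then \eqref{eq:rule}, applied to $x+2$ and $x-2$, gives $\Gamma_x\leq\Delta$ for all $x$. So $\Delta$ contains $x\mapsto3x$ and $x\mapsto3x-2$, and hence $x\mapsto x+2$. This contradicts $\deg(c)>2$. Therefore $\Delta$ contains no non-trivial translation, and $|\Delta|\leq2$. The map $x\mapsto3x+b$ is an involution only for even $b$, and then it generates a vertex stabilizer.

\medskip\noindent(\textit{The digraph $H_2$}):
The two vertices orthogonal to a vertex $x$ are negatives of each other, and only the generators of $\Gamma_x\cong\Z_4$ interchange them. By~\eqref{eq:rule}, if these two vertices have the same color, then $\Gamma_x\leq\Delta$.

The vertex stabilizers generate a normal subgroup with an orbit that meets two planes. This subgroup is transitive, so $-1\notin\Delta$. Suppose that $|\Delta\cap T|=4$. Then $\Delta$ misses one of the three sign changes of a single coordinate, say $\tau^2=\operatorname{diag}(1,1,-1)$. So $\Delta\cap T$ is transitive on the plane $z_3=0$. By the previous paragraph $\tau\in\Delta$, a contradiction. Hence $|\Delta\cap T|\leq2$.

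Suppose that an element of $\Delta$ induces a transposition of the coordinates, say $z\mapsto i(\varepsilon_1z_2,\varepsilon_2z_1,\varepsilon_3z_3)$. Its square is not $-1$, so $\varepsilon_1\varepsilon_2=-1$. Then its square is $\tau^2$, and it generates the stabilizer of $(1,\varepsilon_2i,0)$. Since $\Delta$ normalizes $\Delta\cap T=\langle\tau^2\rangle$, it fixes the third coordinate axis. So $|\Delta|=4$, and $\Delta$ is this stabilizer. If there is no such element, then $|\Delta|\leq3$, because $\{\pm1\}$ is the only subgroup of order two of $T$ that is invariant under the cyclic shift.
\end{proof}

Suppose that $R=P\cdot R'$, where $P\in\{E_2,\cfour\}$ and $R'$ has a bisection. Choose two non-adjacent vertices of $P$, and one half of each of their fibers. We call the union of these two halves a \emph{transversal}. There are $2|P|$ transversals, and $\Aut(R)$ is transitive on them.

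\begin{theorem}[Counting theorem]\label{thm:count}
Let $R$ be a monochromatic layered CCD with top $P$, and let $c$ be a non-constant ultrahomogeneous coloring of $R$. Then $\ind(c)\geq\deg(c)$. If equality holds, then one of the following is true.
\begin{enumerate}
\item The coloring is constant on each fiber, $\deg(c)\in\{2,|P|\}$, and $\Aut(R,c)$ is the stabilizer of a twin class.
\item The coloring is non-constant on exactly one fiber.
\item We have $P\in\{E_2,\cfour\}$, the twin classes are the halves of the fibers, and $\Aut(R,c)$ is the stabilizer of a transversal.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $R=P\cdot R'$ and use induction on $|R|$. For $x\in V(P)$, let $c_x$ be the coloring of $R'$ given by the fiber of $x$, and let $c_0(x)$ be the set of colors on this fiber. Each $c_x$ is ultrahomogeneous, since the fibers are blocks. If two fibers share a color, then $\Aut(R,c)$ maps one to the other, so their colorings are conjugate.

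The coloring $c_0$ of $P$ is also ultrahomogeneous. Indeed, a partial isomorphism of $(P,c_0)$ lifts to $(R,c)$ by choosing vertices of equal color in corresponding fibers. If all $c_x$ are constant, then Lemma~\ref{lem:basic} applied to $c_0$ gives the inequality and Case~1.

Otherwise choose $x$ such that $m\coloneqq\deg(c_x)\geq2$ is maximal. The block systems of $R'$ form a chain, so $\deg(c)=|P|m$. Let $X$ be the color class of $x$ under $c_0$, and put $k\coloneqq|X|$. The images of $X$ under $\Aut(P)$ cover $V(P)$, so $\ind(c_0)\geq|P|/k$. Since $\Aut(R)$ can act on the fibers independently, induction gives
\[
\ind(c)\ \geq\ \ind(c_0)\prod_{y\in V(P)}\ind(c_y)\ \geq\ \frac{|P|}{k}\,m^k\ \geq\ |P|m.
\]

Suppose that equality holds throughout. Then $c_y$ is constant for $y\notin X$, we have $\ind(c_0)=|P|/k$, and $m^{k-1}=k$. If $k=1$, we are in Case~2. Otherwise $k=m=2$, and the images of $X$ partition $V(P)$. If $X=V(P)$, then $P=E_2$. If not, then $c_0$ is non-constant and its twin classes have at most two elements. Thus $\deg(c_0)\geq|P|/2=\ind(c_0)$, and Lemma~\ref{lem:basic} gives $|P|=4$. As $X$ is a non-trivial block, $P=\cfour$ and $X$ is a non-adjacent pair.

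In both situations each color on the fiber of $x$ has a transversal as its color class. Since $\ind(c)=2|P|$, the group $\Aut(R,c)$ is the full stabilizer of this transversal. This is Case~3.
\end{proof}

\section{Constructing ultrahomogeneous graphs}

A \emph{sign function} of a CCD $K$ is a map $s\colon V(K)\to\{\pm1\}$ that is non-constant on every class, and for which $s(u)s(v)$ is determined by $\tp(u,v)$. A CCD with a sign function is \emph{signed}. For example, if $P\in\{E_2,\cfour,H_1\}$, then the bisection of $P$ gives a sign function of $P\cdot K$ for every $K$.

Each partial isomorphism $\varphi$ of a signed CCD satisfies $s\circ\varphi=\varepsilon s$ on its domain for some $\varepsilon\in\{\pm1\}$. We say that $\varphi$ has \emph{sign} $\varepsilon$. If $K$ is ultrahomogeneous, then it has automorphisms of both signs. Hence every partial isomorphism of sign $\varepsilon$, including the empty one, extends to an automorphism of sign $\varepsilon$.

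\begin{definition}
In the following operations the vertex colors of different operands are made disjoint.
\begin{enumerate}
\item The \emph{color disjoint union} of CCDs is their disjoint union, with one edge color on all pairs from different operands.
\item The \emph{sum} $K_1\oplus\dots\oplus K_k$ of signed CCDs is their disjoint union, with the color $s(u)s(v)$ on each pair $(u,v)$ from different summands. Here $s$ is the union of the sign functions. It is a sign function of the sum.
\item The \emph{crossing} $K\otimes K'$ of signed CCDs $(K,s)$ and $(K',s')$ is the disjoint union of the two \emph{sides} $E_2\cdot K$ and $E_2\cdot K'$. A vertex $(j,u)$ of the first side and a vertex $(j',u')$ of the second are joined in both directions with the color
\[
h_{jj'}\,s(u)\,s'(u'),\qquad\text{where }(h_{jj'})=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
\end{enumerate}
\end{definition}

A class of a layered CCD has at most one bisection. So two sign functions agree on each class up to a factor $\pm1$, and the choice does not affect a sum or a crossing up to equivalence.

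\begin{example}\label{ex:square}
Let $Q\coloneqq E_2\otimes E_2$, with classes $Q_1$ and $Q_2$. Each class consists of the pairs $(j,t)$ with $j\in\{1,2\}$ and $t=\pm1$. Represent $(j,t)\in Q_1$ by the vector $te_j\in\mathbb{R}^2$, and $(j,t)\in Q_2$ by $t(h_{1j},h_{2j})$. These are the edge midpoints and the corners of a square, and types correspond to inner products. The dihedral group of order $8$ is transitive on the pairs of each type, and two independent vectors determine all others by their inner products. Thus $Q$ is ultrahomogeneous and has this group. It is the extended Hadamard graph found in~\cite{HSS}.

Each class of $Q$ is isomorphic, as an $\Aut(Q)$-set, to the set of transversals of the other class. The reflection in a coordinate axis preserves the fibers of $Q_1$ and interchanges those of $Q_2$. So the two bisections have different kernels.
\end{example}

\begin{lemma}\label{lem:operations}
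Color disjoint unions, sums, and crossings of ultrahomogeneous CCDs are ultrahomogeneous.
\end{lemma}

\begin{proof}
In a color disjoint union, extend a partial isomorphism on each operand separately. In a sum, a partial isomorphism has a sign $\varepsilon$. Extend it on each summand to an automorphism of sign $\varepsilon$.

For a crossing, define $\pi\colon V(K\otimes K')\to V(Q)$ by $(j,u)\mapsto(j,s(u))$ on the first side, and likewise on the second. The type of a pair determines the type of its image. So a partial isomorphism $\varphi$ induces a partial isomorphism of $Q$, which extends to some $\psi\in\Aut(Q)$. On $Q_1$ we have $\psi(j,t)=(\gamma(j),\varepsilon_jt)$ for a permutation $\gamma$ and signs $\varepsilon_1,\varepsilon_2$. The restriction of $\varphi$ to the $j$-th copy of $K$ is a partial isomorphism of sign $\varepsilon_j$ into the $\gamma(j)$-th copy. Extend it with the same sign, and treat the second side in the same way. The resulting bijection is an automorphism of each side and induces $\psi$. It therefore preserves the colors between the sides as well.
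\end{proof}

\begin{definition}\label{def:standard}
A CCD is \emph{standard} if it is a color disjoint union of one or more CCDs of the following kinds, where $K,K_1,\dots,K_k$ are smaller standard CCDs:
\begin{enumerate}
\item[(S1)] a single vertex;
\item[(S2)] $P\cdot K$, where $P$ is basic and $P\notin\{E_2,\cfour,H_1\}$;
\item[(S3)] $(P_1\cdot K_1)\oplus\dots\oplus(P_k\cdot K_k)$, where $k\geq1$, all $P_j\in\{E_2,\cfour,H_1\}$, and at most one $P_j$ is $E_2$;
\item[(S4)] $D\otimes D'$, where $D$ and $D'$ are of kind (S3).
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:standard}
Standard CCDs are layered and ultrahomogeneous. The signed ones are exactly those of kind (S3). The expression of a standard CCD in Definition~\ref{def:standard} is determined by its equivalence class, up to the order of the operands of unions, sums, and crossings.
\end{lemma}

\begin{proof}
The first statement follows by induction from Lemma~\ref{lem:operations}. Any two classes of a signed CCD, or of a product $P\cdot K$ with $|P|>1$, are linked. So are classes on different sides of a crossing. Hence the CCDs in (S1)--(S4) are connected, and the operands of the union are its components.

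In (S1) and (S2) no class has a bisection. In (S4), the proof of Lemma~\ref{lem:operations} lifts the reflection of Example~\ref{ex:square} to an automorphism. It preserves the halves of the classes on one side and interchanges those on the other. So only (S3) is signed, and the four kinds are distinguished from each other.

In (S4) the sides are determined by the kernels of the bisections. In (S3), two classes lie in the same summand exactly if their sets of fibers are isomorphic under the action of the automorphism group. Indeed, a summand with top $\cfour$ or $H_1$ has an automorphism of sign $+1$ that moves fibers, and it extends by the identity on the other summands.

Finally, $P\cdot K$ determines $P$ by Lemma~\ref{lem:chain}. Consider the graph on the fibers of all classes of $P\cdot K$ in which linked fibers are adjacent. Its components are the copies of the components of $K$, and there is one orbit of copies for each component of $K$. So $K$ is determined too, and induction completes the proof.
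\end{proof}

\section{Connections between two color classes}

We work under a hypothesis that is formally weaker than ultrahomogeneity. A CCD $G$ is \emph{pair-extendable} if every partial isomorphism whose domain meets at most two classes extends to an automorphism of $G$.

Throughout this section, $G$ is layered and pair-extendable, and $\Gamma\coloneqq\Aut(G)$. The orbits of $\Gamma$ on pairs are the types. On each class or fiber, the stabilizer of that set induces its full automorphism group. A class with a single vertex is not linked to any class. For any larger class $R$ we write $P_R$ for its top, whose vertex set we identify with the $\Gamma$-set of fibers of $R$.

For linked classes $R$ and $B$, let $\overline R$ be the block system of $R$ in which two vertices are together if they have the same type to each vertex of $B$. Define $\overline B$ symmetrically.

\begin{theorem}\label{thm:two}
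If $R$ and $B$ are linked classes, then one of the following holds.
\begin{enumerate}
\item[(a)] The $\Gamma$-sets $P_R$ and $P_B$ are isomorphic. Each fiber of either class is linked to at most one fiber of the other.
\item[(b)] The systems $\overline R$ and $\overline B$ are bisections with the same kernel in $\Gamma$. No fiber of $R$ is linked to a fiber of $B$.
\item[(c)] We have $P_R=P_B=E_2$, and exactly two types occur on $R\times B$. The systems $\overline R$ and $\overline B$ can be identified with $Q_1$ and $Q_2$ so that $\Gamma$ acts on their union as $\Aut(Q)$.
\end{enumerate}
\end{theorem}

In Case~(c) we say that $R$ and $B$ are \emph{crossed}.

\begin{proof}
For $b\in B$ define $c_b(r)\coloneqq\tp(b,r)$. This coloring of $G[R]$ is non-constant, since $\Gamma$ is transitive on $B$ and the classes are linked. It is ultrahomogeneous, since a partial isomorphism that preserves it can be extended by $b\mapsto b$. Its conjugates are the colorings $c_{b'}$ with $b'\in B$. They form a $\Gamma$-set isomorphic to $\overline B$, and the twin classes of $c_b$ form $\overline R$. Define $c_r$ symmetrically for $r\in R$. Theorem~\ref{thm:count} gives
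\[
|\overline B|=\ind(c_b)\geq\deg(c_b)=|\overline R|=\ind(c_r)\geq\deg(c_r)=|\overline B|.
\]
So both colorings fall under one of the three equality cases.

Suppose that $c_b$ is in Case~1. Then $\overline B\cong\overline R$ as $\Gamma$-sets, and the group induced on them is that of $E_2$ or of $P_R$. By Lemma~\ref{lem:chain}, the system $\overline B$ is not strictly finer than the fibers of $B$. So $c_r$ is in Case~1 too, and no fiber of $R$ is linked to a fiber of $B$. We obtain (b) if $|\overline R|=2$, and (a) otherwise. By symmetry we may now assume that neither coloring is in Case~1. Then $\overline R$ and $\overline B$ are both strictly finer than the fibers.

Suppose that $c_b$ is in Case~3. Then $\overline B$ is isomorphic to the $\Gamma$-set of transversals of $R$. If $P_R=E_2$, then $|\overline B|=4$, so $P_B=E_2$, and (c) holds by Example~\ref{ex:square}.

If $P_R=\cfour$, then $\Gamma$ induces the group $\Sym(2)\wr\Z_4$ of order $64$ on the eight transversals, and $|P_B|\in\{2,4\}$. If $|P_B|=2$, then this order has the form $2|L|^2$ by Lemma~\ref{lem:chain}, which is impossible. If $|P_B|=4$, then the fibers of $B$ form its only system with four blocks. This system pairs each transversal with its complement in the same two fibers of $R$. The group induced on it is imprimitive. It also contains a transposition, obtained by interchanging the halves of one fiber of $R$. No basic CCD on four vertices has such a group. So $P_R=\cfour$ is impossible.

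By symmetry it remains to treat the situation in which both colorings are in Case~2. Let $\lambda(b)\in P_R$ be the fiber on which $c_b$ is non-constant, and define $\mu(r)\in P_B$ likewise. Both maps are equivariant and surjective. The preimages under $\lambda$ form a block system of $B$ on which $\Gamma$ induces $\Aut(P_R)$. By Lemma~\ref{lem:chain} they are unions of fibers. The same holds for $\mu$. Hence $\lambda$ and $\mu$ induce isomorphisms between $P_B$ and $P_R$.

Let $Y$ be a fiber of $B$ and $X=\lambda(Y)$. These fibers are linked, and they have the same stabilizer, which is transitive on $X$. If $\mu(X)\neq Y$, then each $c_r$ with $r\in X$ is constant on $Y$. By transitivity the constant does not depend on $r$, a contradiction. Thus $\mu=\lambda^{-1}$. For a fiber $X'\neq\lambda(Y)$ of $R$, the type on $X'\times Y$ is therefore constant in each argument. So $X'$ and $Y$ are not linked, and (a) holds.
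\end{proof}

\section{Arbitrarily many color classes}

In the next two lemmas, $G$ is again layered and pair-extendable, with group $\Gamma$.

\begin{lemma}\label{lem:transitive}
Let $X,Y,Z$ be three distinct classes, or three distinct fibers with the same stabilizer in $\Gamma$. If $Y$ is linked to both $X$ and $Z$, then $X$ is linked to $Z$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the common stabilizer. The normal subgroup $\Lambda_{(X)}$ is intransitive on $Y$. Otherwise each vertex of $X$ would have constant type to $Y$, and the transitivity of $\Lambda$ on $X$ would show that $X$ and $Y$ are not linked. The same holds for $\Lambda_{(Z)}$. The orbits of these two subgroups on $Y$ are block systems of $G[Y]$, so they are comparable by Lemma~\ref{lem:chain}. Hence $\Lambda_{(X)}\Lambda_{(Z)}$ is intransitive on $Y$.

Suppose that $X$ and $Z$ are not linked. For each $g\in\Lambda$, the map that equals $g$ on $X$ and the identity on $Z$ is then a partial isomorphism. It extends to an element of $\Lambda_{(Z)}$. Thus $\Lambda=\Lambda_{(Z)}\Lambda_{(X)}=\Lambda_{(X)}\Lambda_{(Z)}$. But $\Lambda$ is transitive on $Y$, a contradiction.
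\end{proof}

\begin{lemma}\label{lem:peel}
Let $U$ be a union of classes, no two of them crossed, whose tops are all isomorphic as $\Gamma$-sets to a basic CCD $P$. Then there is an equivariant map $f\colon U\to V(P)$ that takes the same value on linked fibers, and whose preimages meet each class of $U$ in a fiber.

Fix $x_0\in V(P)$, and for each $x\in V(P)$ choose $g_x\in\Gamma$ with $g_x(x_0)=x$. Then $K\coloneqq G[f^{-1}(x_0)]$ is layered and pair-extendable, and $(x,u)\mapsto g_x(u)$ is an equivalence from $P\cdot K$ to $G[U]$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:two}, a fiber in $U$ is linked to at most one fiber of each other class of $U$. So linked fibers have the same stabilizer. By Lemma~\ref{lem:transitive}, being equal or linked is an equivalence relation on the fibers in $U$. Call its equivalence classes \emph{bundles}.

Distinct fibers of one class are not linked, so a bundle contains at most one fiber of each class. Hence a bundle has the same stabilizer as each of its members, and every $\Gamma$-orbit of bundles is isomorphic to $V(P)$. Choosing one isomorphism for each orbit defines $f$.

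The classes of $K$ are fibers of $G$, so $K$ is layered. An element of $\Gamma$ that extends a non-empty partial isomorphism of $K$ fixes $x_0$. So $K$ is pair-extendable.

By equivariance, $\tp(u,v)$ determines the type of $(f(u),f(v))$ in $P$. Conversely, let $f(u)\neq f(v)$, and let $(u',v')$ be a pair with the same vertex colors whose image in $P$ has the same type. An element of $\Gamma$ moves $u'$ and $v'$ into the fibers of $u$ and $v$. These fibers are not linked, so $\tp(u',v')=\tp(u,v)$. Finally, $g_x$ is an isomorphism from $K$ onto $G[f^{-1}(x)]$. Thus the types of $G[U]$ correspond to those of $P\cdot K$.
\end{proof}

\begin{theorem}\label{thm:main}
For a finite layered CCD $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is ultrahomogeneous.
\item Every union of at most three classes of $G$ induces an ultrahomogeneous CCD.
\item $G$ is equivalent to a standard CCD.
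\end{enumerate}
The expression in Statement~3 is unique up to the order of the operands of unions, sums, and crossings.
\end{theorem}

\begin{proof}
Statement~1 implies Statement~2 by restriction. Lemma~\ref{lem:standard} gives the uniqueness and shows that Statement~3 implies Statement~1. Assume Statement~2.

\medskip\noindent\textbf{Claim:} $G$ is pair-extendable.

\medskip\noindent\textit{Proof of the claim.}
It suffices to extend an automorphism $g$ of $G[U]$, where $U$ is a non-empty union of classes, to one further class $B$. Each class $R\subseteq U$ partitions $B$ according to the types to the vertices of $R$. This partition is a block system of $G[B]$, since $G[R\cup B]$ is ultrahomogeneous. By Lemma~\ref{lem:chain} we can choose $R$ so that its partition refines all the others. Extend $g|_R$ to $h\in\Aut(G[R\cup B])$.

Let $C\subseteq U$ be any class, and extend $g|_{R\cup C}$ to $h'\in\Aut(G[R\cup C\cup B])$. For $b\in B$, the vertices $h(b)$ and $h'(b)$ have the same types to $R$, and hence to $C$. So $\tp(g(v),h(b))=\tp(g(v),h'(b))=\tp(v,b)$ for all $v\in C$. Therefore $g\cup h|_B$ is an automorphism of $G[U\cup B]$. This proves the claim.

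\medskip
We show by induction on $|V(G)|$ that a layered pair-extendable CCD $G$ is equivalent to a standard one. Since $G$ is equivalent to the color disjoint union of its components, we may assume that it is connected and has at least two vertices. Then no class is a single vertex, and any two classes are linked by Lemma~\ref{lem:transitive}.

By Theorem~\ref{thm:two}, if one class has a bisection, then all classes do. In that case, two classes are crossed exactly if their bisections have different kernels.

\medskip\noindent(\textit{Case 1: no class has a bisection}):
All pairs of classes satisfy Theorem~\ref{thm:two}(a). By Lemma~\ref{lem:peel} and induction, $G$ is of kind (S2).

\medskip\noindent(\textit{Case 2: all classes have bisections, with a common kernel}):
Let $s$ be $+1$ on one half of each class and $-1$ on the other. Group the classes according to the isomorphism type of the $\Gamma$-set $P_R$, and let $U_1,\dots,U_k$ be the unions of the groups. By Lemma~\ref{lem:peel} and induction, $G[U_j]\equiv P_j\cdot K_j$ with $K_j$ standard and $P_j\in\{E_2,\cfour,H_1\}$. At most one $P_j$ is $E_2$, since two-element $\Gamma$-sets with the same kernel are isomorphic.

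Classes $R$ and $B$ from different groups satisfy Theorem~\ref{thm:two}(b). So $\tp(r,b)$ depends only on the halves that contain $r\in R$ and $b\in B$. The group $\Gamma$ has two orbits on these pairs of halves, and they are distinguished by $s(r)s(b)$. Since $R$ and $B$ are linked, the two orbits have different types. Hence $G$ is equivalent to the sum of the $G[U_j]$, which is of kind (S3).

\medskip\noindent(\textit{Case 3: two classes $R$ and $B$ are crossed}):
Let $\Gamma$ act on $Q$ as in Theorem~\ref{thm:two}(c). The bisection of any class $C$ has a kernel different from that of $R$ or from that of $B$. So $C$ is crossed with $R$ or with $B$, and in particular $P_C=E_2$. If $C$ is crossed with $B$, then its system with four blocks is isomorphic to the $\Gamma$-set of transversals of $B$, and hence to $Q_1$. If $C$ is crossed with $R$, we obtain $Q_2$ in the same way.

Thus there is an equivariant map $\pi\colon V(G)\to V(Q)$ that maps each class onto $Q_1$ or onto $Q_2$. The fibers of a class are the preimages of the sets $\{j\}\times\{\pm1\}$. Put $U_\ell\coloneqq\pi^{-1}(Q_\ell)$ for $\ell=1,2$. Comparing kernels shows that two classes are crossed exactly if they lie in different sets $U_\ell$. On the product of two such classes, $\tp(u,v)$ determines $\tp(\pi(u),\pi(v))$, and both take exactly two values. So they determine each other.

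Apply Lemma~\ref{lem:peel} to $U_1$. Two fibers of different classes with the same image under $\pi$ are linked, because $\tp(u,v)$ determines whether $\pi(u)=\pi(v)$. We may therefore take $f$ to be the first coordinate of $\pi$. For the same reason, the second coordinate of $\pi$ is a sign function $s$ of $K=G[f^{-1}(1)]$. Choose $g_1$ to be the identity, and $g_2\in\Gamma$ so that it maps $(1,t)\in Q_1$ to $(2,t)$ for both $t$. Under the resulting equivalence $G[U_1]\equiv E_2\cdot K$ we have $\pi(j,u)=(j,s(u))$.

The same argument for $U_2$ gives a signed CCD $K'$. Together with the description of the types between $U_1$ and $U_2$, this shows that $G\equiv K\otimes K'$. By induction $K$ and $K'$ are standard, and by Lemma~\ref{lem:standard} they are of kind (S3). So $G$ is of kind (S4).
\end{proof}

\begin{example}\label{ex:sharp}
Three classes cannot be replaced by two in Statement~2. Color the undirected cycle on $\Z_9$ by residues modulo $3$. Any two classes induce a perfect matching, which is ultrahomogeneous. The whole graph has only three automorphisms, so it is not ultrahomogeneous.

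Some hypothesis on the classes is also needed. Take a class $\F_2^2$ with edge colors $\zeta(u,v)=u-v$. For each of its three subgroups of order two, add a class consisting of the two cosets, each joined to its own elements. Any three of the four classes induce an ultrahomogeneous CCD. The three small classes together have eight automorphisms, but the whole CCD has only four. So it is not ultrahomogeneous.
\end{example}

\section{The ultrahomogeneous vertex-colored digraphs}

We now determine which standard CCDs are digraphs. Write $\langle\,\cdots\rangle$ for the family of all color disjoint unions of one or more of the listed CCDs, with repetitions allowed. Operations on families are applied to their members, and each occurrence of $n$ varies independently. Let $\mathcal F\coloneqq\langle E_n\ (n\geq1)\rangle$ and $\mathcal T\coloneqq\langle E_1,\cthree\rangle$. Let $\mathcal S$ consist of the non-empty sums of at most one member of $E_2\cdot\mathcal T$ and any number of copies of $\cfour$. Finally, put
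\begin{align*}
\mathcal O&\coloneqq\langle E_1,\ H_0,\ \cthree\cdot\mathcal F,\ E_n\cdot\mathcal T\ (n\geq3),\ \mathcal S\rangle,\\
\mathcal U&\coloneqq\langle E_1,\ C_5,\ \rook,\ E_n\cdot\mathcal F\ (n\geq2),\ E_2\otimes E_2\rangle.
\end{align*}
The proof below shows that $\mathcal O$ and $\mathcal U$ are the oriented and the undirected examples. This recovers the classifications of ultrahomogeneous graphs in~\cite{HKS} and~\cite{HSS}.

\begin{theorem}\label{thm:digraphs}
A finite vertex-colored digraph is ultrahomogeneous if and only if it is equivalent to a color disjoint union of CCDs from the following list:
\begin{enumerate}
\item $E_1$ and $H_2$;
\item the members of $H_0\cdot\mathcal F$, of $C_5\cdot\mathcal T$, and of $\rook\cdot\mathcal T$;
\item the members of $\cthree\cdot\mathcal U$, and of $E_n\cdot\mathcal O$ for $n\geq3$;
\item the non-empty sums of at most one member of $E_2\cdot\mathcal O$, any number of members of $\cfour\cdot\mathcal F$, and any number of copies of $H_1$;
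\item the members of $\mathcal S\otimes\mathcal S$.
\end{enumerate}
Every such union is equivalent to a vertex-colored digraph.
\end{theorem}

\begin{proof}
An ultrahomogeneous vertex-colored digraph is layered by Theorem~\ref{thm:lachlan}, and hence standard by Theorem~\ref{thm:main}. For a standard CCD, we define three parameters:
\begin{itemize}
\item $\sigma$ is the largest number of symmetric types of pairs of distinct vertices within one class;
\item $\alpha$ is the largest number of pairs of mutually reverse asymmetric types within one class;
\item $\rho$ is the largest number of types on $R\times B$ for distinct classes $R,B$, with $\rho=0$ if there is only one class.
\end{itemize}
Let $\K(a,b,r)$ be the family of standard CCDs with $\sigma\leq a$, $\alpha\leq b$, and $\rho\leq r$. The types within a class, or between two given classes, can be renamed independently of all others. So the digraphs are $\K(2,1,4)$, the oriented graphs are $\K(1,1,3)$, and the undirected graphs are $\K(2,0,2)$.

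Counting types shows that $P\cdot K\in\K(a,b,r)$ exactly if
\[
K\in\K\bigl(a-\sigma(P),\ b-\alpha(P),\ \max\{0,\,r-\sigma(P)-2\alpha(P)\}\bigr).
\]
A basic CCD with $\sigma\leq2$ and $\alpha\leq1$ is a digraph, so it appears in Theorem~\ref{thm:lachlan}. Table~\ref{tab:parameters} lists the resulting conditions on $K$. Between classes of different operands, a union has one type, while a sum or a crossing has two.

\begin{table}[ht]
\centering
\caption{The family that must contain $K$ for $P\cdot K$ to be a digraph, an oriented graph, or an undirected graph. A dash means that no $K$ is possible.}
\label{tab:parameters}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$P$ & $(\sigma,\alpha)$ & digraph & oriented & undirected\\ \hline
$E_n$ $(n\geq 2)$ & $(1,0)$ & $\K(1,1,3)$ & $\K(0,1,2)$ & $\K(1,0,1)$\\
$\cthree$ & $(0,1)$ & $\K(2,0,2)$ & $\K(1,0,1)$ & --\\
$C_5,\ \rook$ & $(2,0)$ & $\K(0,1,2)$ & -- & $\K(0,0,0)$\\
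$\cfour,\ H_0$ & $(1,1)$ & $\K(1,0,1)$ & $\K(0,0,0)$ & --\\
$H_1,\ H_2$ & $(2,1)$ & $\K(0,0,0)$ & -- & --\\ \hline
\end{tabular}
\end{table}

We have $\K(0,0,0)=\{E_1\}$. It follows that $\K(1,0,1)=\mathcal F$ and $\K(0,1,2)=\mathcal T$. A crossing has $\sigma\geq2$, so the oriented column gives $\K(1,1,3)=\mathcal O$. The members of $\mathcal O$ of kind (S3) form $\mathcal S$.

A crossing $D\otimes D'$ is undirected exactly if $D,D'\in\mathcal F$, that is, $D=D'=E_2$. So the undirected column gives $\K(2,0,2)=\mathcal U$. A crossing is a digraph exactly if $D,D'\in\mathcal O$, that is, $D,D'\in\mathcal S$. The digraph column now gives the stated list.
\end{proof}

For example, $H_1\oplus\cfour$ and $\cfour\otimes\cfour$ are connected ultrahomogeneous digraphs with two colors, and neither is equivalent to an oriented or an undirected graph.

The list extends to infinite digraphs through the following theorem~\cite{CHL,LachlanICM}: a countable ultrahomogeneous structure in a finite relational language is stable if and only if it is the union of a chain of finite ultrahomogeneous substructures.

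\begin{corollary}\label{cor:stable}
A countable digraph with finitely many vertex colors is stable and ultrahomogeneous if and only if it is equivalent to a CCD described in Theorem~\ref{thm:digraphs}, where each parameter $n$ may also be $\aleph_0$.
\end{corollary}

\begin{proof}
The proofs that our operations preserve ultrahomogeneity also apply to factors $E_{\aleph_0}$. Replacing $\aleph_0$ by increasing finite values exhibits each resulting digraph as the union of a chain of finite ultrahomogeneous ones. So these digraphs are stable.

Conversely, let $G$ be stable and ultrahomogeneous, and write it as the union of a chain of finite ultrahomogeneous digraphs $G_k$. Each $G_k$ is given by an expression from Theorem~\ref{thm:digraphs}, together with an assignment of vertex colors to its classes and of adjacencies to its types. The number of classes is bounded, and each class has at most three basic factors. Hence there are only finitely many such descriptions if we ignore the values of the parameters $n\geq3$.

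Pass to a subsequence in which the description is fixed and each of these parameters is constant or strictly increasing. Let $G'$ be the digraph with this description and the limiting parameters. It is ultrahomogeneous and is the union of a chain of copies of the $G_k$. Thus $G$ and $G'$ have the same finite substructures, and they are isomorphic by Fra\"{\i}ss\'e's theorem.
\end{proof}

\section{Further research}

The question in~\cite{HKS} about countably infinite vertex-colored oriented graphs is answered here only for stable graphs with finitely many colors. Without stability there are many more connections between classes, already for two classes that are unions of cliques~\cite{BH}, and our counting argument does not apply to them. In the finite case, the next step is to allow classes whose block systems do not form a chain, such as direct products of complete graphs. Example~\ref{ex:sharp} shows that more than three classes must then be considered together.

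\end{document}
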